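\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\D}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\numberwithin{equation}{section}

\title[A short proof of wall crossing on rational surfaces]{A short proof of categorical wall crossing for rank two sheaves on rational surfaces}
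\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We give a short proof of Ballard's semi-orthogonal decomposition relating the moduli stacks of rank two sheaves on a rational surface on the two sides of a wall. The categorical part rests on one form of the graded Nakayama lemma. It uses no local cohomology, no descent of truncation functors and no blow-ups. The proof applies to every good wall, and so to every wall when the anticanonical class is effective, as it is in the original argument. An example shows that the decomposition can fail at a wall that is not good.
\end{abstract}

\maketitle

\section{Introduction}

How does the derived category of a moduli space change when the stability condition crosses a wall? For rank two sheaves on a rational surface, the change in the moduli space was worked out in \cite{EG,FQ,MW}, and the change in its derived category was found by Ballard \cite[Theorem 1]{Bal}. We give a short proof of his theorem. Throughout, $\D(\cX)$ is the bounded derived category of coherent sheaves on $\cX$.

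\begin{introtheorem}[Corollary~\ref{cor:main}]\label{thm:intro}
Let $S$ be a smooth projective rational surface over $\mathbb C$. Write $\cM_L(c_1,c_2)$ for the $\Gm$-rigidified stack of Gieseker $L$-semi-stable torsion-free sheaves on $S$ of rank two with Chern classes $c_1,c_2$. Suppose that a single wall, defined by a unique class $\xi$, separates the ample line bundles $L_-$ and $L_+$, with
\[
 L_-\cdot\xi<0<L_+\cdot\xi,\qquad \mu_\xi:=-K_S\cdot\xi\geq 0.
\]
Suppose that $-K_S$ is effective or, more generally, that the wall is good:
\begin{equation}\label{eq:good}
 H^0(S,\cO_S(K_S+\xi))=H^0(S,\cO_S(K_S-\xi))=0.
\end{equation}
Put $l_\xi:=(4c_2-c_1^2+\xi^2)/4$ and $H^k:=\op{Hilb}^k(S)\times\op{Hilb}^{l_\xi-k}(S)$. Then $\D(\cM_{L_+}(c_1,c_2))$ has a semi-orthogonal decomposition
\[
 \Big\langle \underbrace{\D(H^{l_\xi}),\ldots,\D(H^{l_\xi})}_{\mu_\xi},\ \ldots,\ 
 \underbrace{\D(H^0),\ldots,\D(H^0)}_{\mu_\xi},\ \D(\cM_{L_-}(c_1,c_2))\Big\rangle .
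\]
\end{introtheorem}

Strictly semi-stable sheaves are allowed, and the moduli stacks need not be smooth. The effectivity of $-K_S$ is not displayed in \cite[Theorem 1]{Bal}, but the proof there assumes it, through \cite[Lemma 3.1.3]{Bal} and \cite[Lemma 2.6]{FQ}. Some such assumption is necessary: Section~\ref{sec:example} gives a counterexample to the statement without it. The weaker condition \eqref{eq:good} is due to Ellingsrud and G\"ottsche \cite{EG}.

We know of two earlier routes to the theorem. One applies when the moduli spaces are smooth projective varieties. It factors the wall crossing into blow-ups and blow-downs, using elementary modifications of universal families \cite{EG,FQ}, and then applies the theorems on standard flips in \cite{BO,BFR}. The other is the method of windows \cite{Kaw,HHP,Seg,HL15,BFK}, which identifies the derived category of an open substack with a category of complexes of bounded weight on the ambient stack. Ballard proves that restriction from a window is fully faithful by filtering local cohomology, following Teleman \cite{Tel}. He proves that it is essentially surjective by descending weight truncations along a groupoid, and he takes the geometry of the strata from \cite{FQ}. One could quote the general window theorems of \cite{HL15,HL20} instead, but that moves the work into their proofs. For further developments, see \cite{Yeu,BPT}.

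Our proof keeps the windows and removes the need for these arguments. Its one computation, Lemma~\ref{lem:nakayama}, shows that taking the top weight and taking the bottom weight of a complex are, up to twist, a left and a right adjoint of pushforward from the stratum. A window can therefore be shortened at either end, and the pieces removed generate the kernel of restriction to the open complement. Full faithfulness, essential surjectivity and the complementary pieces of Theorem~\ref{thm:intro} all follow formally. On the geometric side, we need the normal space of a stratum only at a split sheaf, where it is a direct summand of $\Ext^1$. This makes the geometry short enough to prove in full, and no result on windows, flips or variation of moduli is used.

The statements of Section~\ref{sec:sod} are known in greater generality; our contribution there is the short route to them. The decomposition \eqref{eq:long} is a case of Halpern-Leistner's \cite[Theorem 2.10 and Amplification 2.11]{HL15}. The idea of reading off a quotient category from such a decomposition goes back to Orlov \cite{Orl}. The first half of Proposition~\ref{prop:shorten} and the final comparison of windows appear in \cite{BFK,Bal}. In Section~\ref{sec:sheaves}, the intermediate stability conditions are those of \cite[Definition 3.1]{FQ}, and \eqref{eq:good} is used as in \cite[Section 4]{EG}.

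\section{Semi-orthogonal decompositions and linear strata}\label{sec:sod}

We work over $\mathbb C$. A stack is the quotient of a quasi-projective scheme by a linearized action of a linear algebraic group, so sheaves on it are equivariant sheaves. Functors are derived. In a semi-orthogonal decomposition $\langle\cA,\mathcal B\rangle$ we have $\Hom(\mathcal B,\cA)=0$. We use three standard facts.

\begin{itemize}
\item[(F1)] Let $\Upsilon:\mathcal C\to\mathcal D$ be exact and fully faithful. If it has a left adjoint $\lambda$, then $\mathcal D=\langle\Upsilon\mathcal C,\ker\lambda\rangle$. If it has a right adjoint $\rho$, then $\mathcal D=\langle\ker\rho,\Upsilon\mathcal C\rangle$. If $\mathcal D=\langle\cA,\mathcal B\rangle$, then $\cA\to\mathcal D/\mathcal B$ and $\mathcal B\to\mathcal D/\cA$ are equivalences \cite[Section 1]{BK}.
\item[(F2)] If $\cZ\subset\cX$ is closed, restriction identifies $\D(\cX\setminus\cZ)$ with the Verdier quotient of $\D(\cX)$ by the complexes whose cohomology is supported on $\cZ$ \cite[Lemma 2.12 and the following remark]{AB}.
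\item[(F3)] Let $i:\cZ\to\cX$ be a closed immersion of a smooth stack into the smooth locus of $\cX$, with normal bundle $N$ of rank $r$. Then $i_*$ has left adjoint $i^*$ and right adjoint $i^*(-)\otimes\det N[-r]$. For a vector bundle $M$ on $\cZ$, the Koszul resolution gives $\mathcal H^{-q}(i^*i_*M)\cong M\otimes\bigwedge^qN^\vee$. See \cite[Sections 3.4 and 11.1]{Huy}; the constructions are canonical, and so equivariant.
\end{itemize}

\subsection{Weights of complexes on a vector bundle}

Let $V$ be a vector bundle, possibly zero, on a smooth projective variety $H$. Put $\cZ=[V/\Gm]$, where $\Gm$ scales the fibers. Coherent sheaves on $\cZ$ are finitely generated graded modules over $R=\op{Sym}V^\vee$. Here $V^\vee$ has degree one; that is, $t\in\Gm$ acts in degree $w$ by $t^{-w}$.

Let $\sigma:H\times B\Gm\to\cZ$ be the zero section. For $K\in\D(\cZ)$, the complex $\sigma^*K$ is the sum of its graded pieces $K_w\in\D(H)$. The \textbf{weights} of $K$ are the finitely many $w$ with $K_w\neq0$. For $G\in\D(H)$, write $G\langle w\rangle$ for $R\otimes G$ with $G$ placed in degree $w$. It has no weight other than $w$, and $G\langle w\rangle_w=G$.

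\begin{lemma}\label{lem:nakayama}
Let $K,K'\in\D(\cZ)$. If the weights of $K$ are $\leq w$ and those of $K'$ are $\geq w$, then restriction to the zero section is an isomorphism
\[
 \Hom_{\cZ}(K,K')\xrightarrow{\ \sim\ }\Hom_H(K_w,K'_w).
\]
In particular, taking $K'=K$, a complex with no weights is zero.
\end{lemma}

\begin{proof}
The complex $P=K^\vee\otimes K'$ has weights $\geq0$, and $P_0=(K_w)^\vee\otimes K'_w$. Our map is obtained by applying $\mathbb H^0(H,-)$ to the degree zero part of the map $P\to\sigma^*P$ of complexes of graded $\cO_H$-modules. So it suffices to show that this part is a quasi-isomorphism.

We may assume $P\neq0$. Let $m$ be the lowest degree occurring in the graded modules $\mathcal H^q(P)$. Then $P$ has a resolution by sums of modules $G\langle n\rangle$, with $G$ a vector bundle and $n\geq m$. Reducing this resolution modulo $R_{>0}$ computes $\sigma^*P$ and changes nothing in degrees $\leq m$. Hence $P\to\sigma^*P$ is a quasi-isomorphism in these degrees. In particular $m$ is a weight of $P$, so $m\geq0$, and degree zero is among them.
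\end{proof}

\subsection{Removing linear strata}

\begin{definition}
A \textbf{linear stratum} over $H$ in a stack $\cX$ is a closed immersion $i:\cZ=[V/\Gm]\to\cX$ such that $\cX$ is smooth along $\cZ$ and the normal bundle $N$ has no weight other than $1$.
\end{definition}

Fix a linear stratum of codimension $r\geq0$. For $E\in\D(\cX)$, put $E_w:=(i^*E)_w$; the weights of $E$ are those of $i^*E$. The \textbf{window} $\cW[u,v]\subset\D(\cX)$ is the full triangulated subcategory of complexes all of whose weights satisfy $u\leq w\leq v$. Let $\cA_w$ be the essential image of
\[
 \Upsilon_w:\D(H)\to\D(\cX),\qquad G\mapsto i_*G\langle w\rangle .
\]

\begin{lemma}\label{lem:upsilon}
The functor $\Upsilon_w$ is fully faithful, and $\cA_w\subset\cW[w-r,w]$.
\end{lemma}

\begin{proof}
The cone of the counit $i^*i_*G\langle w\rangle\to G\langle w\rangle$ has weights in $[w-r,w-1]$. For a vector bundle $G$ this follows from (F3), since $\bigwedge^qN^\vee$ has weight $-q$. It follows for all $G$ because vector bundles generate $\D(H)$. Thus $\Upsilon_wG\in\cW[w-r,w]$, and the counit identifies $(\Upsilon_wG)_w$ with $G$. By Lemma~\ref{lem:nakayama},
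\[
 \Hom(\Upsilon_wG,\Upsilon_wG')=\Hom(i^*\Upsilon_wG,G'\langle w\rangle)=\Hom(G,G'),
\]
and this bijection sends $\Upsilon_wf$ to $f$.
\end{proof}

\begin{proposition}\label{prop:shorten}
If $v-u\geq r$, then
\[
 \cW[u,v]=\langle\cA_v,\cW[u,v-1]\rangle=\langle\cW[u+1,v],\cA_{u+r}\rangle .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:upsilon}, both $\Upsilon_v$ and $\Upsilon_{u+r}$ embed $\D(H)$ in $\cW[u,v]$. For $E\in\cW[u,v]$, the weights of $i^*E$ are $\leq v$ and those of $i^*E\otimes\det N$ are $\geq u+r$. So (F3) and Lemma~\ref{lem:nakayama} give natural isomorphisms
\begin{align*}
 \Hom(E,\Upsilon_vG)&=\Hom_H(E_v,G),\\
 \Hom(\Upsilon_{u+r}G,E)&=\Hom_H(G,E_u\otimes\det N|_H[-r]).
\end{align*}
Thus $\Upsilon_v$ has a left adjoint on $\cW[u,v]$ with kernel $\cW[u,v-1]$, and $\Upsilon_{u+r}$ has a right adjoint with kernel $\cW[u+1,v]$. Apply (F1).
\end{proof}

\begin{corollary}\label{cor:window}
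For every $u$, restriction $\cW[u,u+r-1]\to\D(\cX\setminus\cZ)$ is an equivalence.
\end{corollary}

\begin{proof}
Every complex lies in some window. Shortening large windows from both ends gives
\begin{equation}\label{eq:long}
 \D(\cX)=\big\langle\ldots,\cA_{u+r+1},\cA_{u+r},\ \cW[u,u+r-1],\ \cA_{u+r-1},\cA_{u+r-2},\ldots\big\rangle,
\end{equation}
where each object has finitely many nonzero components. Divide first by the terms to the left of the window and then by those to its right. By (F1), the window maps by an equivalence to $\D(\cX)/\mathcal T$, where $\mathcal T$ is generated by all the $\cA_w$.

By (F2), it remains to see that $\mathcal T$ is the category of all complexes supported on $\cZ$. A coherent sheaf supported on $\cZ$ has a finite filtration whose quotients are pushed forward from $\cZ$. So we need only know that the objects $G\langle w\rangle$ generate $\D(\cZ)$. This is \eqref{eq:long} for $\cX=\cZ$ and $r=0$, where the window is zero by Lemma~\ref{lem:nakayama}.
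\end{proof}

\begin{definition}
Two linear strata $\cZ_+,\cZ_-$ over $H$ in $\cX$ are \textbf{opposite} if their zero sections, as maps $H\times B\Gm\to\cX$, differ by the inversion of $\Gm$.
\end{definition}

\begin{theorem}\label{thm:cross}
Let $\cZ_\pm\subset\cX$ be opposite linear strata over $H$, of codimensions $r_+\geq r_-$. Then
\[
 \D(\cX\setminus\cZ_+)=\Big\langle\underbrace{\D(H),\ldots,\D(H)}_{r_+-r_-},\ \D(\cX\setminus\cZ_-)\Big\rangle .
\]
\end{theorem}

\begin{proof}
Mark the categories attached to $\cZ_\pm$ with a sign. The weights of a complex along the two strata are negatives of each other. Hence, by Proposition~\ref{prop:shorten},
\[
 \cW^+[1-r_+,0]=\cW^-[0,r_+-1]=\big\langle\cA^-_{r_+-1},\ldots,\cA^-_{r_-},\ \cW^-[0,r_--1]\big\rangle .
\]
Corollary~\ref{cor:window} identifies the first window with $\D(\cX\setminus\cZ_+)$ and the last with $\D(\cX\setminus\cZ_-)$. Lemma~\ref{lem:upsilon} identifies each $\cA^-_w$ with $\D(H)$.
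\end{proof}

\section{Semi-stable sheaves on rational surfaces}\label{sec:sheaves}

We now pass from $\cM_{L_-}(c_1,c_2)$ to $\cM_{L_+}(c_1,c_2)$ by $l_\xi+1$ applications of Theorem~\ref{thm:cross}.

\subsection{Basics}

Let $S$ be a smooth projective rational surface. Then $H^1(\cO_S)=H^2(\cO_S)=0$, and numerical and linear equivalence agree. Fix $c_1,c_2$. A \textbf{wall class} is a class $\zeta\in\op{Pic}S$ with $\zeta\equiv c_1\pmod 2$ and $c_1^2-4c_2\leq\zeta^2<0$. The single wall hypothesis of Theorem~\ref{thm:intro} means that $\xi$ and $-\xi$ are the only wall classes orthogonal to some point of the segment $[L_-,L_+]$. Let $L_0$ be the point of the segment orthogonal to $\xi$. If $-K_S$ is effective, then $(K_S\pm\xi)\cdot L_0<0$, which gives \eqref{eq:good}. We do not assume \eqref{eq:good} in this subsection.

A torsion-free sheaf $A$ of rank one has the form $I_Z(D)$, and $c_2(A)$ is the length of the finite scheme $Z$. Call $2D-c_1$ the \textbf{type} of $A$. Taking double duals embeds $\Hom(I_Z(D),I_{Z'}(D'))$ in $H^0(\cO_S(D'-D))$. Therefore
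\begin{equation}\label{eq:hom}
 \Hom(A,A')=0\quad\text{if $A,A'$ have distinct types, both orthogonal to $L_0$.}
\end{equation}
From now on, $E$ denotes a torsion-free sheaf of rank two with Chern classes $c_1,c_2$. If $A\subset E$ is saturated of type $\zeta$, then $E/A$ has type $-\zeta$, and the Whitney formula reads
\begin{equation}\label{eq:whitney}
 c_2(A)+c_2(E/A)=(4c_2-c_1^2+\zeta^2)/4 .
\end{equation}

Slope $L_0$-semi-stability is an open and bounded condition \cite[Section 2.3, Theorem 3.3.7]{HuL}. So the slope $L_0$-semi-stable $E$ form a stack $[Q/\op{GL}_m]$, with $Q$ open in a Quot scheme, and its rigidification is $[Q/\op{PGL}_m]$. The two stacks have the same open and closed substacks, smooth loci and normal spaces, since all of these are read off on $Q$.

\begin{definition}
For $E$ slope $L_0$-semi-stable and $\zeta\in\{0,\xi,-\xi\}$, let $n_\zeta(E)$ be the least value of $c_2(A)$ over the rank one subsheaves $A\subset E$ of type $\zeta$, or $\infty$ if there are none. Write $n_\pm:=n_{\pm\xi}$.
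\end{definition}

\begin{lemma}\label{lem:n}
The loci $\{n_\zeta\leq k\}$ are closed. A subsheaf attaining $n_\zeta(E)$ is saturated, and $n_\pm$ take values in $\{0,\ldots,l_\xi\}\cup\{\infty\}$.
\end{lemma}

\begin{proof}
The locus $\{n_\zeta\leq k\}$ is the union of the images of finitely many relative Quot schemes, and these are proper. Let $A\subset E$ have type $\zeta$ and saturation $\bar A$. The effective class $c_1(\bar A/A)$ has $L_0$-degree $\leq0$ by semi-stability, so it vanishes. Thus $\bar A$ has type $\zeta$, and $c_2(\bar A)=c_2(A)-\op{length}(\bar A/A)$. This proves the second claim, and the third follows from \eqref{eq:whitney}.
\end{proof}

Let $\cN\subset[Q/\op{PGL}_m]$ be the open substack on which $8n_0\geq4c_2-c_1^2$.

\begin{lemma}\label{lem:ends}
We have $\cM_{L_\pm}(c_1,c_2)=\{n_\pm=\infty\}\subset\cN$.
\end{lemma}

\begin{proof}
Both sides are open in the rigidified stack of torsion-free sheaves, so we compare points. Semi-stability is tested on saturated rank one subsheaves $A\subset E$. Let $\zeta$ be the type of $A$.

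Suppose $\zeta\notin\{0,\pm\xi\}$. Then $\zeta$ is orthogonal to no point of $[L_-,L_+]$, for otherwise it would be a wall class by \eqref{eq:whitney} and the Hodge index theorem. So $A$ destabilizes $E$ for $L_\pm$ exactly when $\zeta\cdot L_0>0$. The absence of such $A$ is slope $L_0$-semi-stability.

If $\zeta=0$, then $A$ destabilizes $E$, for either polarization, exactly when $c_2(A)<c_2(E/A)$. By \eqref{eq:whitney}, this says $8c_2(A)<4c_2-c_1^2$. Finally, a subsheaf of type $\pm\xi$ destabilizes $E$ for $L_\pm$ and not for $L_\mp$.
\end{proof}

\subsection{Crossing the wall}

Assume \eqref{eq:good}. Fix $0\leq k\leq l_\xi$, and put $k_+=k$ and $k_-=l_\xi-k$. Consider the open substack
\[
 \cX:=\{n_+\geq k_+,\ n_-\geq k_-\}\subset\cN
\]
and its closed subsets $\cZ_\pm:=\{n_\pm=k_\pm\}$.

Since $H^1(\cO_S)=0$, the stack of pairs $(A_+,A_-)$ of torsion-free rank one sheaves with types $\pm\xi$ and $c_2(A_\pm)=k_\pm$ is $H^k\times B\Gm^2$. The variety $H^k$ is smooth and projective; see \cite[Sections 4.3 and 4.5]{HuL}. For $A,A'\in\{A_+,A_-\}$, the space $\Hom(A',A\otimes\omega_S)$ embeds in the sections of $K_S$ or of $K_S\pm\xi$. So Serre duality and \eqref{eq:good} give
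\begin{equation}\label{eq:ext2}
 \Ext^2(A,A')=0\quad\text{for all }A,A'\in\{A_+,A_-\}.
\end{equation}
By \eqref{eq:hom}, \eqref{eq:ext2} and Riemann--Roch,
\begin{equation}\label{eq:ranks}
 r_\pm:=\dim\Ext^1(A_\pm,A_\mp)=l_\xi-1-\tfrac12(\xi^2\pm K_S\cdot\xi),\qquad r_+-r_-=\mu_\xi .
\end{equation}

\begin{proposition}\label{prop:strata}
The loci $\cZ_\pm$ are opposite linear strata over $H^k$ in $\cX$, of codimensions $r_\pm$.
\end{proposition}

\begin{proof}
We treat $\cZ_+$, working first in the unrigidified stack $\widetilde\cX$. Let $\widetilde\cZ\to\widetilde\cX$ be the relative Quot scheme of rank one subsheaves $A_+\subset E$ of type $\xi$ with $c_2(A_+)=k_+$. Its image is $\{n_+=k_+\}$. By Lemma~\ref{lem:n}, such a subsheaf is saturated, and so gives an extension
\begin{equation}\label{eq:ext}
 0\to A_+\to E\to A_-\to0,\qquad (A_+,A_-)\in H^k .
\end{equation}
By \eqref{eq:hom}, every subsheaf of $E$ of type $\xi$ lies in $A_+$. So $A_+$ is the only point in the fiber of $\widetilde\cZ$ over $E$, and the tangent space of that fiber is $\Hom(A_+,A_-)=0$. Being proper, $\widetilde\cZ\to\widetilde\cX$ is therefore a closed immersion.

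Conversely, the middle term of any extension \eqref{eq:ext} lies in $\widetilde\cX$. Indeed, it is slope $L_0$-semi-stable because $A_+$ and $A_-$ have the same slope. By \eqref{eq:hom}, it has no subsheaf of type $0$, and a subsheaf of type $\pm\xi$ embeds in $A_\pm$, so has $c_2\geq k_\pm$. Thus $\widetilde\cZ$ is the stack of all extensions \eqref{eq:ext}. As $\Hom(A_-,A_+)=\Ext^2(A_-,A_+)=0$, the spaces $\Ext^1(A_-,A_+)$ form a vector bundle $V$ on $H^k$, which commutes with base change and classifies families of extensions \cite{Lan}. Hence $\widetilde\cZ=[V/\Gm^2]$, where the automorphisms $(t_+,t_-)$ of $(A_+,A_-)$ act on $V$ by $t=t_+/t_-$. Rigidification divides the group by the diagonal and gives $\cZ_+=[V/\Gm]$.

By \eqref{eq:ext2}, we have $\Ext^2(E,E)=0$ for $E$ as in \eqref{eq:ext}. So $\widetilde\cX$ is smooth along $\widetilde\cZ$. At a point $E=A_+\oplus A_-$ of the zero section, its tangent space is the representation
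\[
 \Ext^1(E,E)=\underbrace{\Ext^1(A_+,A_+)\oplus\Ext^1(A_-,A_-)}_{\text{tangent space of }H^k}\oplus\underbrace{\Ext^1(A_-,A_+)}_{\text{fiber of }V}\oplus\Ext^1(A_+,A_-)
\]
of $\Gm^2$. The normal space to $\widetilde\cZ$ is therefore isomorphic to the last summand. It has dimension $r_+$ and character $t^{-1}$, which is weight $1$. So $\cZ_+$ is a linear stratum.

The same argument applies to $\cZ_-$, with $t_-/t_+$ in place of $t_+/t_-$. Both zero sections are given by $(A_+,A_-)\mapsto A_+\oplus A_-$, so the strata are opposite.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:intro} holds.
\end{corollary}

\begin{proof}
For $0\leq k\leq l_\xi+1$, put $\cU_k:=\{n_+\geq k,\ n_->l_\xi-k\}\subset\cN$. By Lemmas~\ref{lem:n} and~\ref{lem:ends},
\[
 \cU_0=\cM_{L_-}(c_1,c_2),\qquad\cU_{l_\xi+1}=\cM_{L_+}(c_1,c_2).
\]
For $k\leq l_\xi$, the stack $\cX$ above has $\cX\setminus\cZ_+=\cU_{k+1}$ and $\cX\setminus\cZ_-=\cU_k$. So Theorem~\ref{thm:cross}, Proposition~\ref{prop:strata} and \eqref{eq:ranks} give
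\[
 \D(\cU_{k+1})=\Big\langle\underbrace{\D(H^k),\ldots,\D(H^k)}_{\mu_\xi},\ \D(\cU_k)\Big\rangle .
\]
Combine these for $k=l_\xi,\ldots,0$.
\end{proof}

\subsection{An example}\label{sec:example}

We show that Theorem~\ref{thm:intro} becomes false if \eqref{eq:good} is dropped. The invariants we use, $c_1=K_S$ and $\chi=2$, are among those studied by Coskun and Huizenga \cite{CH} on very general blow-ups of the plane.

Let $Y$ be a Halphen surface of index two: a blow-up of $\mathbb P^2$ at nine points on which $|-2K_Y|$ defines an elliptic fibration \cite[Section 2]{CD}. Let $\beta:S\to Y$ blow up a point on a smooth fiber, with exceptional curve $e$, and let $F$ be the fiber class. Then $K_S^2=-1$ and $K_S\cdot F=0$. Take $M$ ample on $Y$ and put $d=-2K_Y\cdot M$. The class $2\beta^*M-de$ is orthogonal to $K_S$. It has degree $d>0$ on both components of the blown-up fiber and positive degree on the components of all other fibers. Hence
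\[
 L_0=2\beta^*M-de+aF
\]
is ample for $a\gg0$, and $L_0\cdot K_S=0$.

Take $c_1=\xi=K_S$ and $c_2=0$. A wall class $\zeta$ has $\zeta^2=-1$, and $\zeta\cdot K_S$ is odd. If $\zeta\cdot L_0=0$, the Cauchy--Schwarz inequality in the negative definite space $L_0^\perp$ forces $\zeta=\pm K_S$. Walls are locally finite \cite[Lemma 4.C.2]{HuL}. So for $b\gg0$, the polarizations $L_\pm=bL_0\mp K_S$ satisfy the single wall hypothesis, with
\[
 L_\pm\cdot\xi=\pm1,\qquad l_\xi=0,\qquad\mu_\xi=1 .
\]
Condition \eqref{eq:good} fails because $K_S-\xi=0$. The conclusion of Theorem~\ref{thm:intro} would embed $\D(\op{Spec}\mathbb C)$ in $\D(\cM_{L_+}(K_S,0))$. We claim that this stack is empty.

Let $E$ be a point of it. By Lemma~\ref{lem:ends}, $E$ is slope $L_0$-semi-stable, of slope zero. Riemann--Roch gives $\chi(E)=2$, so there is a nonzero map $\cO_S\to E$ or, by Serre duality, $E\to\omega_S$. In the second case, semi-stability forces the image to have first Chern class $K_S$, so the kernel has type $-\xi$. In either case $n_-(E)<\infty$. Since $l_\xi=0$, Lemma~\ref{lem:n} and \eqref{eq:whitney} give an extension
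\[
 0\to\cO_S\to E\to\omega_S\to0 .
\]
The nonzero classes $-K_S$ and $2K_S$ have $L_0$-degree zero, so they have no sections. Therefore $h^1(\omega_S^{-1})=-\chi(\omega_S^{-1})=-1-K_S^2=0$, and the extension splits. But then $\omega_S\subset E$ destabilizes $E$ for $L_+$, a contradiction.

\end{document}
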